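\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{statement}{}[section]
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{corollary}[statement]{Corollary}

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\B{{\mathfrak B}}
\newcommand\Di{{\mathcal D}}
\newcommand\V{{\mathcal V}}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$\par\medskip}
\let\phi=\varphi

\title{\bf Prescribing the approximation numbers of composition operators on the Dirichlet space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{We determine all possible asymptotic behaviors of the approximation numbers of a composition operator on the Dirichlet space whose symbol reaches the unit circle. A non-increasing positive sequence $(s_n)$ satisfies $a_n(C_\phi)/s_n\to1$ for such a symbol if and only if $s_{n+1}/s_n\to1$. The symbol can be chosen to peak on any given non-empty compact set of logarithmic capacity zero. If $(s_n)$ is strictly decreasing, we even obtain $a_n(C_\phi)=s_n$ outside a set of indices whose gaps tend to infinity. This sharpens a theorem of Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza. The necessity comes from a formula for $\lim a_{n+1}(C_\phi)/a_n(C_\phi)$, valid for every non-constant symbol, on the Hardy and Bergman spaces as well.}

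\section{Introduction}

\subsection{Organization of the paper.}

Let $K$ be a non-empty compact subset of the unit circle, of logarithmic capacity zero. El-Fallah, Kellay, Shabankhah and Youssfi \cite{EKSY} showed that $K$ is the contact set of the symbol of a Hilbert--Schmidt composition operator on the Dirichlet space. Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza reached all Schatten classes in \cite{contact}. They then proved (\cite{LLQR}, Theorem~4.1) that, for any positive sequence $\eps_n\to0$, some symbol $\phi$ peaking on $K$ satisfies
\begin{equation}\label{old}
a_n(C_\phi)\lesssim \e^{-n\eps_n}.
\end{equation}
In the other direction, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{slow} found compact composition operators with $a_n(C_\phi)\gtrsim\eps_n$, the contact set being one point. They also proved in \cite{radius} that
\begin{equation}\label{root}
\lim_{n\to\infty}[a_n(C_\phi)]^{1/n}=\e^{-1/{\rm Cap}_G[\phi(\D)]},
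\end{equation}
where ${\rm Cap}_G$ is the Green capacity. Two-sided estimates, up to multiplicative constants, are known for regular rates of at most polynomial decay: see Queff\'elec and Seip \cite{QS} for the Hardy space, and El-Fallah and El~Ibbaoui \cite{EE} for a scale of spaces containing the Dirichlet space.

Our aim is to describe exactly which rates occur. We prove that a non-increasing positive sequence $(s_n)$ satisfies
\[
a_n(C_\phi)/s_n\longrightarrow1
\]
for some symbol $\phi$ peaking on $K$ if and only if $s_{n+1}/s_n\to1$.

Section 2 gives the necessity. We show that the $n$-th root in \eqref{root} can always be replaced by the ratio $a_{n+1}(C_\phi)/a_n(C_\phi)$, with no regularity assumption on $\phi$ (Theorem~\ref{ratio}).

In Section 3, we build a symbol with well separated approximation numbers. We then show how a uniformly small perturbation inserts one new number, of prescribed size, without destroying this separation (Proposition~\ref{insert}).

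Section 4 iterates this insertion and contains the main result, Theorem~\ref{main}. For strictly decreasing sequences, it gives the equality $a_n(C_\phi)=s_n$ outside a very sparse set of indices. Both \eqref{old} and the lower bound of \cite{slow} are special cases. Whether the sparse set can always be removed is left open.

\subsection{Notation and background.}

Throughout, $\D$ is the open unit disk, $\T$ its boundary, $A(\D)$ the disk algebra, and $dA=dx\,dy/\pi$. The Bergman space $\B$ consists of the analytic functions in $L^2(\D,dA)$, with norm $\|\cdot\|$. Evaluation at $w$ has norm $1/(1-|w|^2)$ on $\B$, and the unit vectors $k_w(z)=(1-|w|^2)/(1-\overline wz)^2$ tend weakly to $0$ as $|w|\to1$. The Dirichlet space $\Di$ is normed by $\|f\|_\Di^2=|f(0)|^2+\|f'\|^2$. As in \cite{LLQR}, we mostly use $\Di_\ast=\{f\in\Di\,;\ f(0)=0\}$.

Analytic self-maps of $\D$ are called Schur functions. A non-constant Schur function $\phi$ is a \emph{symbol} if $C_\phi f=f\circ\phi$ defines a bounded operator on $\Di_\ast$; then $\phi\in\Di_\ast$. It \emph{peaks} on $K\subseteq\T$ if $\phi\in A(\D)$, $\phi=1$ on $K$, and $|\phi|<1$ on $\overline\D\setminus K$. By differentiation, $C_\phi$ is unitarily equivalent to
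\[
W_\phi\colon\B\to\B,\qquad W_\phi f=(f\circ\phi)\,\phi'.
\]
For a Borel set $U\subseteq\D$ and an operator $T$ on $\B$, we put
\[
\|g\|_U^2=\int_U|g|^2\,dA,\qquad \|T\|_U=\sup_{\|f\|\le1}\|Tf\|_U.
\]

The approximation numbers $a_n(T)=\inf\{\|T-R\|\,;\ {\rm rank}\,R<n\}$ of a bounded operator between Hilbert spaces satisfy the min-max formulas
\begin{equation}\label{minmax}
a_n(T)=\inf_{{\rm codim}\,Z<n}\|T_{|Z}\|=\sup_{\dim E=n}\ \min_{f\in E,\,\|f\|=1}\|Tf\|.
\end{equation}
If $T$ is compact and injective, choose an orthonormal basis $(e_j)$ of singular vectors, $T^\ast Te_j=a_j(T)^2e_j$, and let $Z_n(T)$ be the closed span of $(e_j)_{j\ge n}$. Then
\begin{equation}\label{tail}
\|Tf\|\le a_n(T)\|f\|,\qquad \|T^\ast Tf\|\le a_n(T)^2\|f\|\qquad(f\in Z_n(T)).
\end{equation}
Both $(e_j)$ and $(Te_j)$ are orthogonal sequences. Hence a bounded sequence whose $n$-th term lies in $Z_n(T)$, or in $T(Z_n(T))$, is weakly null.

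We write $X\lesssim Y$ for an inequality up to a constant factor, and $X\approx Y$ when $X\lesssim Y\lesssim X$. The logarithmic capacity, denoted by ${\rm Cap}$, enters only through the following result.

\begin{theorem}[\cite{contact}, Theorems 2.1 and 4.2]\label{peak}
Let $K\subseteq\T$ be compact and non-empty. If some symbol peaks on $K$, then ${\rm Cap}\,K=0$. Conversely, if ${\rm Cap}\,K=0$, there is a symbol $q$ peaking on $K$ such that $C_q$ is Hilbert--Schmidt on $\Di_\ast$.
\end{theorem}

\section{Ratios of approximation numbers in the general case}

Let $\omega\colon\D\to(0,\infty]$ be integrable, and bounded away from $0$ on each compact set. Let $\B_\omega$ be the space of analytic functions in $L^2(\omega\,dA)$, and let $H_\omega=\{f\,;\ f'\in\B_\omega\}$, with
\[
\|f\|_{H_\omega}^2=|f(0)|^2+\|f'\|_{\B_\omega}^2.
\]
The weights $1$, $\log|z|^{-2}$ and $\log|z|^{-2}-1+|z|^2$ give $\Di$, $H^2$ and $\B$, with their usual norms.

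\begin{theorem}\label{ratio}
Let $\phi$ be a non-constant Schur function such that $C_\phi$ is bounded on $\Di_\ast$, or on $H_\omega$. Then, on that space,
\begin{equation}\label{ratioformula}
\lim_{n\to\infty}\frac{a_{n+1}(C_\phi)}{a_n(C_\phi)}=\e^{-1/{\rm Cap}_G[\phi(\D)]}.
\end{equation}
This limit equals $1$ if and only if $\|\phi\|_\infty=1$.
\end{theorem}

Formula \eqref{root} was obtained in \cite{radius} from Widom's estimates \cite{Widom}, which we do not use. The step from \eqref{root} to \eqref{ratioformula} is analogous to the step from root asymptotics to ratio asymptotics for orthogonal polynomials; see \cite{Simanek}.

We first recall the meaning of the right-hand side. Put $b=\phi(0)$, $\Omega=\phi(\D)$, and $\Gamma_t=\phi(t\overline\D)$ for $0<t<1$. The component $G_t$ of $\D\setminus\Gamma_t$ adjacent to $\T$ is doubly connected. Let $g_t$ map it conformally onto an annulus $\{\rho_t<|z|<1\}$, with $\T$ corresponding to $\T$. Classically, $\rho_t=\exp(-1/{\rm Cap}_G\,\Gamma_t)$. Every compact subset of $\Omega$ lies in some $\Gamma_t$, so $\rho_t$ increases, as $t\to1$, to the right-hand side $\rho$ of \eqref{ratioformula}.

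By monotonicity, $\rho\le\|\phi\|_\infty$. If $\|\phi\|_\infty=1$, the hyperbolic diameter of the continuum $\Gamma_t$ tends to infinity, and Gr\"otzsch's modulus theorem gives $\rho=1$. This accounts for the last assertion of the theorem.

\subsection{Shifting the index}

Let $\mu$ be the image of $\omega|\phi'|^2dA$ under $\phi$, where $\omega=1$ in the case of $\Di_\ast$. This is a finite measure carried by $\Omega$. Its density $\sum_{\phi(z)=w}\omega(z)$ is bounded away from $0$ on compact subsets of $\Omega$. The inclusion $J\colon\B_\omega\to L^2(\mu)$ is bounded and injective.

\begin{lemma}\label{shift}
Assume that $J$ is compact. Let $h$ be a Laurent polynomial in $z-b$, without zeros on $\T$, and let $k\in\mathbb Z$ be its winding number along $\T$. Then
\[
\limsup_{n\to\infty}\frac{a_{n+k}(J)}{a_n(J)}\le\frac{\max_{\partial\Omega}|h|}{\min_\T|h|}\,.
\]
\end{lemma}

\noindent{\bf Proof.} Let $p\ge0$ be the order of the pole of $h$ at $b$, so that $h$ has $p+k$ zeros in $\D$. Let $Pf$ be the Taylor polynomial of $f$ at $b$, of degree $<p$, and put
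\[
Sf=h\,(f-Pf).
\]
By the closed graph theorem, $S$ is bounded on $\B_\omega$. Its kernel has dimension $p$. Its range consists of the functions vanishing at the zeros of $h$ in $\D$, with multiplicities, since such a function $g$ equals $S(g/h)$. Thus $S$ is Fredholm, of index $-k$.

We claim that every sequence of non-zero functions $f_n\in Z_n(J)$ satisfies
\begin{equation}\label{twolimits}
\liminf_{n\to\infty}\frac{\|Sf_n\|_{\B_\omega}}{\|f_n\|_{\B_\omega}}\ge\min_\T|h|,
\qquad
\limsup_{n\to\infty}\frac{\|JSf_n\|}{\|Jf_n\|}\le\max_{\partial\Omega}|h|.
\end{equation}

For the first inequality, normalize by $\|f_n\|_{\B_\omega}=1$. Then $f_n\to0$ weakly, hence locally uniformly in $\D$, and $Pf_n\to0$ uniformly. So the integral of $|f_n-Pf_n|^2\omega$ over any annulus $\{t<|z|<1\}$ tends to $1$. The inequality follows on letting $t\to1$.

For the second, normalize instead by $\|Jf_n\|=1$. Then $f_n\to0$ weakly in $L^2(\mu)$. By the lower bound on the density, $f_n\to0$ weakly in the Bergman space of every disk relatively compact in $\Omega$, hence locally uniformly in $\Omega$. Since $b\in\Omega$, we again have $Pf_n\to0$ uniformly. The maximum principle near $b$ then shows that $Sf_n\to0$ locally uniformly in $\Omega$. Given $\eps>0$, we have $|h|\le\max_{\partial\Omega}|h|+\eps$ on $\Omega\setminus F$ for some compact set $F\subseteq\Omega$. Splitting $\int|Sf_n|^2d\mu$ over $F$ and $\Omega\setminus F$ proves the claim.

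Since the sequence $(f_n)$ is arbitrary, \eqref{twolimits} holds uniformly on $Z_n(J)$. In particular, for large $n$, the operator $S$ is injective on $Z_n(J)$, so that $S(Z_n(J))$ is closed and has codimension $n-1+k$. We conclude by using this subspace in \eqref{minmax}, together with \eqref{tail}. \qed

\subsection{Proof of Theorem~\ref{ratio}}

If $J$ is not compact, then $\|\phi\|_\infty=1$ and $a_n(C_\phi)$ has a positive limit, so the result is clear. Assume that $J$ is compact.

The map $g_t$ extends across $\T$ by reflection. For $k=\pm1$, let $h_k$ be equal to $g_t^k$ on $G_t$ and near $\T$, and to $0$ on the other components of $\D\setminus\Gamma_t$. This function is analytic near the compact set $X=\overline\D\setminus\Omega$, which contains $\T$ and $\partial\Omega$. The complement of $X$ in the Riemann sphere has two components, containing $b$ and $\infty$ respectively. By Runge's theorem, $h_k$ is a uniform limit on $X$ of Laurent polynomials in $z-b$. On $\T$, it is unimodular with winding number $k$. Lemma~\ref{shift} therefore gives
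\begin{equation}\label{runge}
\limsup_{n\to\infty}\frac{a_{n+k}(J)}{a_n(J)}\le\max_{\partial\Omega}|h_k|.
\end{equation}

For $k=-1$, the right-hand side is at most $1/\rho_t$. Letting $t\to1$, we get $\liminf a_{n+1}(J)/a_n(J)\ge\rho$. This suffices when $\|\phi\|_\infty=1$.

Suppose now that $\|\phi\|_\infty<1$, and take $k=1$. We have $|g_t|=\rho_t^{1-u_t}$, where $u_t$ is the harmonic measure of $\T$ in $G_t$. Fix $d>0$ with $d<1-\|\phi\|_\infty$ and $2d<{\rm diam}\,\Gamma_{1/2}$. For $t\ge1/2$ and $w\in\partial\Omega\cap G_t$, the disk $D(w,d)$ lies in $\D$ and does not contain the continuum $\Gamma_t$. Beurling's projection theorem (\cite{GM}, Chapter~III, \S9) yields
\[
u_t(w)\le C\,\big({\rm dist}(w,\Gamma_t)/d\big)^{1/2},
\]
with a numerical constant $C$. By Dini's theorem, this distance tends to $0$ uniformly on $\partial\Omega$ as $t\to1$. So \eqref{runge} gives $\limsup a_{n+1}(J)/a_n(J)\le\rho$.

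Thus $a_{n+1}(J)/a_n(J)\to\rho$ in all cases. On $\Di_\ast$, we have $a_n(C_\phi)=a_n(J)$, and we are done.

On $H_\omega$, put $Rf=f+f(0)-f(b)$. Then
\[
\|C_\phi Rf\|_{H_\omega}^2=|f(0)|^2+\|Jf'\|^2,
\]
so $a_{n+1}(C_\phi R)=a_n(J)$ for large $n$. The operator $R$ is invertible, and both $R-I$ and $R^{-1}-I$ have rank at most one. Hence $R^{-1}-I$ tends to $0$ in norm on $Z_n(C_\phi)$. Using the subspace $R^{-1}Z_n(C_\phi)$ in \eqref{minmax}, we get $a_n(C_\phi R)\le(1+o(1))\,a_n(C_\phi)$. The reverse inequality follows by symmetry, and \eqref{ratioformula} is proved. \qed

\section{Perturbations of a cusp map}

In this section we fix a non-empty compact set $K\subseteq\T$ with ${\rm Cap}\,K=0$, and a continuous function $\delta\colon[0,\infty)\to[0,\infty)$ with $\delta(0)=0$. We say that an operator $T$ is \emph{separated at $k$} if
\begin{equation}\label{sep}
a_{k+1}(T)<\big[1-\delta(a_k(T))\big]\,a_k(T).
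\end{equation}

Let $x_1>0$ be any number such that $\delta<1/2$ on $[0,x_1]$. Take $q$ as in Theorem~\ref{peak}, a point $z_0\in\D$ with $q(z_0)\ne0$, and $r_0\in(0,1/4)$ with $4r_0\|C_q\|\le x_1$. Set
\[
\kappa=r_0|q(z_0)|/4,\qquad r_1=1/4,\qquad r_m=1-1/m\quad(m\ge2).
\]
Finally, let $\mathcal S$ be the set of Schur functions $\phi$ with $\phi(0)=0$ and $|\phi(z_0)|\ge2\kappa$.

\subsection{A symbol with separated approximation numbers}

\begin{lemma}\label{gap}
There are numbers $x_1>x_2>x_3>\cdots$, tending to $0$, with the following property. Let $\phi\in\mathcal S$ with $W_\phi$ compact, let $m\ge2$, and assume that $x=a_k(W_\phi)\le x_m$. Suppose that, for some Borel set $U$,
\[
|\phi|^2\le1-\frac1m\ \text{ on }\D\setminus U,
\qquad
\|W_\phi f\|_U\le\frac x2\,\|f\|\ \text{ for }f\in Z_k(W_\phi).
\]
Then $W_\phi$ is separated at $k$.
\end{lemma}

\noindent{\bf Proof.} Suppose that $\phi_j\in\mathcal S$, $\|f_j\|=1$ and $\|W_{\phi_j}f_j\|\to0$. Any locally uniform cluster point $(\phi,f)$ of $(\phi_j,f_j)$ satisfies $(f\circ\phi)\phi'=0$ with $\phi$ non-constant, so $f=0$. By Montel's theorem, $f_j\to0$ locally uniformly, and hence $\|zf_j\|\to1$.

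We can therefore choose $x_m$ so small that $\delta<1/(4m)$ on $[0,x_m]$ and
\[
\phi\in\mathcal S,\quad\|f\|=1,\quad\|W_\phi f\|\le x_m\quad\Longrightarrow\quad\|zf\|^2\ge1-\frac1{4m}\,.
\]
Now $W_\phi(zf)=\phi\,W_\phi f$. Under the hypotheses of the lemma, a unit vector $f\in Z_k(W_\phi)$ thus satisfies
\[
\|W_\phi(zf)\|^2\le\Big(1-\frac1m\Big)\|W_\phi f\|^2+\frac1m\|W_\phi f\|_U^2\le\Big(1-\frac3{4m}\Big)x^2.
\]
The subspace $zZ_k(W_\phi)$ has codimension $k$. Hence $a_{k+1}(W_\phi)^2\le(1-\frac1{2m})x^2$, and $a_{k+1}(W_\phi)\le(1-\frac1{4m})x<(1-\delta(x))x$. \qed

Our initial symbol is a thin cusp map composed with $q$, a device borrowed from \cite{contact} and \cite{LLQR}.

\begin{lemma}\label{base}
There is a symbol $\phi_0$ peaking on $K$ such that, with $U_m=\{z\in\D\,;\ |\phi_0(z)|>r_m\}$:

\smallskip
1) $|\phi_0(z_0)|\ge4\kappa$ and $|1-\phi_0|\le2(1-|\phi_0|)$; moreover, $\arg(1-\phi_0(z))\to0$ as $z\in\overline\D\setminus K$ tends to $K$;

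\smallskip
2) $\|W_{\phi_0}\|_{U_m}+A(U_m)^{1/2}\le x_{m+1}/(16m)$ for all $m\ge1$;

\smallskip
3) $W_{\phi_0}$ is compact, has norm at most $x_1$, and is separated at every $k$.
\end{lemma}

\noindent{\bf Proof.} Let $\theta$ be continuous on $[0,1]$, with $0<\theta(t)\le r_0^2(1-t)^2$ for $t<1$. The Jordan domain
\[
G=D(0,r_0)\cup\{t\e^{i\alpha}\,;\ 0<t<1,\ |\alpha|<\theta(t)\}
\]
has area $A(G)\le2r_0^2$. Let $\gamma\colon\D\to G$ be the Riemann map with $\gamma(0)=0$ and $\gamma(1)=1$, and set $\phi_0=\gamma\circ q$. This function peaks on $K$. We have $\|W_\gamma\|\le1$, and $W_{\phi_0}=W_qW_\gamma$ is compact. Schwarz's lemma, applied to $\gamma^{-1}$ on $D(0,r_0)$, gives $|\gamma(z)|\ge r_0|z|$. This and the shape of $G$ give 1).

Since $W_q$ is compact, there are $u_m<1$ such that $U'_m=\{|q|>u_m\}$ satisfies
\[
\|W_q\|_{U'_m}+A(U'_m)^{1/2}\le x_{m+1}/(16m).
\]
When $|\gamma(z)|>r_0$, Koebe's theorem gives $(1-|z|^2)|\gamma'(z)|\le4\,\theta(|\gamma(z)|)$. Integrating along a radius, we get
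\[
|\gamma(z)|>r_m\quad\Longrightarrow\quad\int_0^{|z|}\frac{du}{1-u^2}\ge\frac14\int_{r_{m-1}}^{r_m}\frac{dt}{\theta(t)}\,.
\]
We take $\theta$ so small on each $[r_{m-1},r_m]$ that this forces $|z|>u_m$. Then $U_m\subseteq U'_m$, and 2) follows.

Outside $U_1$, we have $|f\circ\phi_0|\le\frac{16}{15}\|f\|$. Hence
\[
\|W_{\phi_0}\|\le\frac{x_2}{16}+\frac{16}{15}\|\phi_0'\|\le\frac{x_2}{16}+2r_0\|C_q\|\le x_1.
\]
Finally, let $x=a_k(W_{\phi_0})\in(x_{m+1},x_m]$. If $m\ge2$, Lemma~\ref{gap} applies with $U=U_m$. If $m=1$, every unit vector $f\in Z_k(W_{\phi_0})$ satisfies $\|W_{\phi_0}(zf)\|\le x/4+x/16$ and $\|zf\|\ge1/\sqrt2$. Thus $a_{k+1}(W_{\phi_0})<x/2$, which gives \eqref{sep} again. \qed

\subsection{A family of symbols}

Let $\mathcal A$ be the space of functions analytic near $\overline\D$ and vanishing at $0$, and let $\V=\{V\in\mathcal A\,;\ \|V\|_\infty<\kappa\}$. For $V\in\V$, we put
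\[
\phi_V=\phi_0+(1-\phi_0)V,
\]
and we abbreviate $W_{\phi_V}$ to $W_V$. By Lemma~\ref{base},
\begin{equation}\label{close}
|\phi_V-\phi_0|\le(1-|\phi_0|)/4\quad\text{on }\overline\D.
\end{equation}
So $\phi_V$ peaks on $K$. It belongs to $\mathcal S$, and
\begin{equation}\label{offU}
|\phi_V|^2\le\Big(1-\frac3{4m}\Big)^2\le1-\frac1m\quad\text{on }\D\setminus U_m\qquad(m\ge2).
\end{equation}

\begin{lemma}\label{perturb}
Each $W_V$ is compact, and $V\mapsto W_V$ is holomorphic on the intersection of $\V$ with any finite-dimensional subspace of $\mathcal A$. For a numerical constant $C$ and every Borel set $U\subseteq\D$,
\begin{equation}\label{local}
\|W_V\|_U\le C\big(\|W_0\|_U+\|V'\|_U\big).
\end{equation}
If $V$ and $V+v$ belong to $\V$ and $\|f\|\le1$, then
\begin{equation}\label{difference}
\big\|W_{V+v}f-W_Vf-(1-\phi_0)(f\circ\phi_V)\,v'\big\|\le C\|v\|_\infty\big(\|W_0\|+\|V'+v'\|\big).
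\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $\|f\|\le1$, and put $f^\sharp(w)=\sup\{|f(u)|\,;\ |u-w|\le(1-|w|)/2\}$. When $|u-w|<3(1-|w|)/4$, we have $|k_u(w)|\approx1/(1-|w|)$. Subharmonicity therefore gives
\[
f^\sharp(w)^2\lesssim\int_\D|f(u)|^2|k_u(w)|^2\,dA(u).
\]
Also, $f^\sharp(w)\le2/(1-|w|)$. By Fubini's theorem and Lemma~\ref{base}, the function $F=f^\sharp\circ\phi_0$ satisfies
\begin{equation}\label{maximal}
\|F\phi_0'\|_U\lesssim\sup_{u\in\D}\|W_0k_u\|_U\le\|W_0\|_U,\qquad |1-\phi_0|\,F\le4.
\end{equation}
Now $|f\circ\phi_V|\le F$ by \eqref{close}, and $\phi_V'=(1-V)\phi_0'+(1-\phi_0)V'$. This proves \eqref{local}.

By \eqref{close} and Cauchy's inequality, $|f\circ\phi_{V+v}-f\circ\phi_V|\le8\|v\|_\infty F$. The function on the left of \eqref{difference} is
\[
(f\circ\phi_{V+v}-f\circ\phi_V)\,\phi_{V+v}'-v\,(f\circ\phi_V)\,\phi_0',
\]
so \eqref{difference} also follows from \eqref{maximal}.

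By \eqref{local}, $\|W_V\|_{U_m}\to0$. Since $\phi_V(\D\setminus U_m)$ is relatively compact in $\D$ and $\phi_V'\in\B$, the operator $W_V$ is compact. Lastly, in finite dimension, $V\mapsto W_V$ is locally bounded by \eqref{local}, and each $(W_Vf)(z)$ is holomorphic in $V$. This implies holomorphy in operator norm. \qed

\subsection{Insertion of one approximation number}

A small mass placed very near $\T$ acts on $\B$ almost as a rank one operator orthogonal to what is already there. This principle underlies the lower bounds of \cite{slow}. Here we create such a mass by a perturbation whose supremum norm is small but whose Dirichlet integral is not. The main point is that the separation survives at all large indices.

Fix $\zeta_0\in K$, and put $L(V)=1/[2\,{\rm Re}\,(1-V(\zeta_0))]>0$ for $V\in\V$.

\begin{proposition}\label{insert}
Let $Q\subseteq\V\times(0,\infty)$ be a compact subset of a finite-dimensional space. There are $v_j\in\mathcal A$, with $\|v_j'\|=1$ and $\|v_j\|_\infty\to0$, which have the following property. Whenever $(V_j,c_j)\to(V,c)$ in $Q$, the operators $T_j=W_{V_j+c_jv_j}$ satisfy:

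\smallskip
1) $T_j\to W_V$ strongly;

\smallskip
2) for each $k$, $a_k(T_j)$ tends to the $k$-th term of the non-increasing sequence obtained by inserting $cL(V)$ into $(a_i(W_V))_{i\ge1}$;

\smallskip
3) there are $j_0$ and $k_0$ such that $T_j$ is separated at $k$ for all $j\ge j_0$ and $k\ge k_0$.
\end{proposition}

\noindent{\bf Proof.} For $\zeta\in\T\setminus K$ and $1/2<t<1$, set
\[
p_t(z)=(1-t\overline\zeta z)^i-1,\qquad v_{\zeta,t}=p_t/\|p_t'\|,
\]
with the principal branch of the power. The functions $p_t$ are uniformly bounded, and $|p_t'(z)|\approx1/|1-t\overline\zeta z|$, so that $\|p_t'\|\to\infty$ as $t\to1$. Hence $v_{\zeta,t}\to0$ uniformly, while the unit vectors $v_{\zeta,t}'$ tend to $0$ uniformly outside each neighborhood of $\zeta$. In particular, they tend weakly to $0$.

The functions $(1-\phi_0)(f\circ\phi_V)$, for $\|f\|\le1$ and $(V,c)\in Q$, are bounded by $4$. They are equicontinuous at $\zeta$, because $|\phi_0(\zeta)|<1$. So \eqref{difference} gives
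\begin{equation}\label{bubble}
W_{V+cv_{\zeta,t}}f=W_Vf+c\,(1-\phi_0(\zeta))\,f(\phi_V(\zeta))\,v_{\zeta,t}'+Ef,
\end{equation}
where $\|E\|\to0$ as $t\to1$, uniformly on $Q$. Also, $\|W_V^\ast v_{\zeta,t}'\|\to0$ uniformly on $Q$, since these $W_V$ form a compact set of compact operators.

As $K$ has empty interior in $\T$, we can choose $\zeta_j\in\T\setminus K$ tending to $\zeta_0$. Choose $m_j$ with $r_{m_j}>|\phi_0(\zeta_j)|$, so that $\zeta_j\notin\overline{U_{m_j}}$. Then take $v_j=v_{\zeta_j,t_j}$, with $t_j$ so close to $1$ that, for all $(V,c)\in Q$, we have $V+cv_j\in\V$ and
\begin{equation}\label{choice}
\|v_j\|_\infty\le\frac1j,\qquad |v_j'|\le1\ \text{ on }U_{m_j},\qquad \|E\|+\|W_V^\ast v_j'\|\le\frac{x_{m_j}}j\,.
\end{equation}

Now let $(V_j,c_j)\to(V,c)$. Put $w_j=\phi_{V_j}(\zeta_j)$ and $y_j=v_j'$. Then \eqref{bubble} reads
\begin{equation}\label{rankone}
T_j=W_{V_j}+\sigma_j\langle\,\cdot\,,g_j\rangle\,y_j+E_j,\qquad \sigma_j=c_j\,\frac{|1-\phi_0(\zeta_j)|}{1-|w_j|^2}\,,
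\end{equation}
where $g_j$ is a unimodular multiple of $k_{w_j}$. We have
\[
1-w_j=(1-\phi_0(\zeta_j))(1-V_j(\zeta_j)),\qquad 1-|w_j|^2=2\,{\rm Re}\,(1-w_j)-|1-w_j|^2.
\]
Since $\arg(1-\phi_0(\zeta_j))\to0$, it follows that $\sigma_j\to cL(V)$. Moreover, $g_j\to0$ weakly and $W_{V_j}\to W_V$ in norm. This gives 1).

Let $P_j$ and $P_j'$ be the orthogonal projections onto $g_j^\perp$ and $y_j^\perp$. Since $W_Vg_j\to0$ and $W_V^\ast y_j\to0$, we have $P_j'W_VP_j\to W_V$ in norm. Up to an error of norm $o(1)$, the operator $T_j$ is therefore the orthogonal sum of $P_j'W_VP_j$ and of $\sigma_j\langle\,\cdot\,,g_j\rangle y_j$. This gives 2).

To prove 3), suppose that $x=a_k(T_j)\in(x_{m+1},x_m]$ with $m\ge2$, and let $f\in Z_k(T_j)$ be a unit vector. We estimate $\|T_jf\|_{U_m}$ in two cases. Below, $C_Q$ depends only on $Q$.

\smallskip
$\bullet$ $m\ge m_j$. By \eqref{choice}, $V_j'+c_jv_j'$ is bounded on $U_m$ by a constant depending only on $Q$. So \eqref{local} and Lemma~\ref{base} give $\|T_j\|_{U_m}\le C_Q\,x/m$.

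\smallskip
$\bullet$ $m<m_j$. In the same way, $\|W_{V_j}\|_{U_m}\le C_Q\,x/m$. Now $x_{m_j}<x$. Applying \eqref{rankone} to $f$ and taking the scalar product with $y_j$, we get from \eqref{choice}
\[
\sigma_j|\langle f,g_j\rangle|\le|\langle T_jf,y_j\rangle|+x/j.
\]
On the other hand, $\sigma_jy_j=T_jg_j-W_{V_j}g_j-E_jg_j$. By \eqref{tail},
\[
\sigma_j|\langle T_jf,y_j\rangle|\le x^2+x\eta_j,\qquad\text{where }\eta_j=\|W_{V_j}g_j\|+\|E_j\|\longrightarrow0.
\]

In both cases, therefore,
\[
\|T_jf\|_{U_m}\le x\,\Big(\frac{C_Q}m+\frac2j+\frac{x_m+\eta_j}{\sigma_j}\Big).
\]
There are $m_0\ge2$ and $j_0$ such that this is at most $x/2$ for all $m\ge m_0$ and $j\ge j_0$. By \eqref{offU} and Lemma~\ref{gap}, $T_j$ is then separated at every $k$ for which $a_k(T_j)\le x_{m_0}$. By 2), after increasing $j_0$, this covers all $k\ge k_0$, with $k_0$ independent of $j$. \qed

\section{Prescribed approximation numbers and contact points}

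We come to the main result.

\begin{theorem}\label{main}
Let $K\subseteq\T$ be compact and non-empty, and let $(s_n)_{n\ge1}$ be a non-increasing sequence of positive numbers. The following are equivalent:

\smallskip
1) ${\rm Cap}\,K=0$ and $s_{n+1}/s_n\to1$;

\smallskip
2) there is a symbol $\phi\in A(\D)\cap\Di_\ast$, peaking on $K$, with $a_n(C_\phi)/s_n\to1$.

\smallskip
\noindent If $(s_n)$ is strictly decreasing, they are also equivalent to:

\smallskip
3) there is a symbol $\phi\in A(\D)\cap\Di_\ast$, peaking on $K$, such that
\[
a_n(C_\phi)=s_n\qquad\text{for all }n\notin N,
\]
where the set $N$ is finite or has gaps tending to infinity.
\end{theorem}

It will be deduced from a more precise statement on the exceptional set.

\begin{theorem}\label{exact}
Assume that 1) holds and that $(s_n)$ is strictly decreasing. Let $n_0\ge1$ and $d_n\ge2$ be integers such that $s_{n+d_n}/s_n\to1$. Then there are a symbol $\phi$ peaking on $K$ and a set $N$ of integers $\ge n_0$ such that $a_n(C_\phi)=s_n$ for all $n\notin N$, and
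\begin{equation}\label{sparse}
n,n'\in N,\quad n<n'\quad\Longrightarrow\quad n'\ge n+d_n.
\end{equation}
If $\lim s_n>0$, one can take $N=\emptyset$.
\end{theorem}

For example, when $s_n=n^{-\alpha}$, any gaps $d_n=o(n)$ are allowed.
\medskip

\noindent{\bf Proof.} We treat the numbers $s_n$ one at a time. If the current operator already has its $n$-th approximation number close to $s_n$, we declare $n$ exceptional; separation makes this rare. Otherwise, we insert $s_n$.

Assume first that $s_n\to0$. Put $s_0=2s_1$ and $\tau_n=(s_{n-1}+s_n)/2$. Since $\tau_{n+d_n}/\tau_n\to1$, there is a continuous function $\delta\ge0$ on $[0,\infty)$, with $\delta(0)=0$, such that
\begin{equation}\label{delta}
\delta(x)\ge1-\tau_{n+d_n}/\tau_n\qquad\text{for }\tau_{n+1}\le x\le\tau_n.
\end{equation}
We use Section 3 with this $\delta$ and with $x_1<\tau_{n_0}$. We write $a_i(V)=a_i(W_V)$, and $a_0(V)=\infty$.

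\medskip
\noindent{\it Step 1: the induction hypothesis.} At stage $n$, the set $N\cap[1,n)$ is known. Put
\[
I_n=\{1,\ldots,n-1\}\setminus N,\qquad \ell_n=\max\big(\{n,n_0\}\cup\{i+d_i\,;\ i\in N,\ i<n\}\big).
\]
We require a function $V=V^{(n)}\in\V$ such that:

\smallskip
(a) $a_i(V)=s_i$ for $i\in I_n$, and $s_{i+1}<a_i(V)<s_{i-1}$ for $i\in N\cap[1,n)$;

\smallskip
(b) $a_n(V)<\tau_{\ell_n}$;

\smallskip
(c) $W_V$ is separated at every $k\ge n$;

\smallskip
(d) there are $u_i\in\mathcal A$, $i\in I_n$, such that, with $V_\xi=V+\sum_{i\in I_n}\xi_iu_i$, the map $\xi\in\R^{I_n}\mapsto(a_i(V_\xi))_{i\in I_n}$ has an invertible differential at $0$.

\smallskip
By (a) and (b), the singular values $a_i(V)$, $i\in I_n$, are simple. Recall that a simple isolated eigenvalue of a self-adjoint operator depends smoothly on that operator, with derivatives bounded in terms of its distance to the rest of the spectrum (see \cite{Kato}). So the map in (d) is smooth near $0$.

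By Lemma~\ref{base}, we can start with $V^{(1)}=0$. Suppose that $V=V^{(n)}$ has been constructed.

\medskip
\noindent{\it Step 2: the case $a_n(V)\ge\tau_{n+1}$.} By (b), we have $\ell_n=n$. We put $n$ into $N$, which respects the conditions $n\ge n_0$ and \eqref{sparse}, and we set $V^{(n+1)}=V$. Since $\tau_{n+1}\le a_n(V)<\tau_n$, condition (a) holds at stage $n+1$. By (c) and \eqref{delta},
\[
a_{n+1}(V)<\tau_{n+d_n}=\tau_{\ell_{n+1}},
\]
which is (b). Conditions (c) and (d) are inherited.

\medskip
\noindent{\it Step 3: the case $a_n(V)<\tau_{n+1}$.} We decide that $n\notin N$. Then $\ell_{n+1}=\max(\ell_n,n+1)$, and
\begin{equation}\label{position}
a_n(V)<\tau_{\ell_{n+1}}<s_n<a_{n-1}(V).
\end{equation}
Let $c_\ast=s_n/L(V)$. Choose a closed ball $B\subseteq\R^{I_n}\times(0,\infty)$, centered at $(0,c_\ast)$, so small that for $(\xi,c)\in B$ we have $V_\xi\in\V$, the values $a_i(V_\xi)$, $i\in I_n$, are simple, and
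\[
a_n(V_\xi)<cL(V_\xi)<a_{n-1}(V_\xi).
\]
Apply Proposition~\ref{insert} to $Q=\{(V_\xi,c)\,;\ (\xi,c)\in B\}$. By its assertion 2) and compactness, we have for each $k$, uniformly on $B$,
\begin{equation}\label{limit}
\lim_{j\to\infty}a_k(V_\xi+cv_j)=
\begin{cases}
a_k(V_\xi)&\text{if }k<n,\\
cL(V_\xi)&\text{if }k=n,\\
a_{k-1}(V_\xi)&\text{if }k>n.
\end{cases}
\end{equation}
Thus the maps $\Lambda_j(\xi,c)=(a_i(V_\xi+cv_j))_{i\in I_{n+1}}$ converge uniformly to
\[
\Lambda(\xi,c)=\big((a_i(V_\xi))_{i\in I_n},\ cL(V_\xi)\big).
\]
We have $\Lambda(0,c_\ast)=(s_i)_{i\in I_{n+1}}$. The differential of $\Lambda$ at this point is block triangular, and it is invertible by (d).

The convergence also holds in ${\cal C}^1(B)$. Indeed, $\|v_j\|_\infty\to0$ and $\|v_j'\|=1$. By Lemma~\ref{perturb}, for large $j$, the maps $(\xi,c)\mapsto W_{V_\xi+cv_j}$ are holomorphic and uniformly bounded on a fixed complex neighborhood of $B$. Their derivatives of order at most two are therefore bounded on $B$, uniformly in $j$. By \eqref{limit}, the singular values occurring in $\Lambda_j$ stay at a fixed positive distance from their neighbors. Hence, for large $j$, the $\Lambda_j$ are bounded in ${\cal C}^2(B)$, and Ascoli's theorem gives ${\cal C}^1$ convergence.

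The inverse function theorem now provides, for large $j$, points $(\xi^{(j)},c_j)$ tending to $(0,c_\ast)$ at which $\Lambda_j$ takes the value $(s_i)_{i\in I_{n+1}}$ and has an invertible differential. We set
\[
V^{(n+1)}=V_{\xi^{(j)}}+c_jv_j,\qquad u_n=v_j,
\]
for a sufficiently large $j$. The equalities in (a), and condition (d), hold by construction. The strict inequalities in (a) and (b) follow from \eqref{limit} and \eqref{position}. For $k\ge k_0$, condition (c) is assertion 3) of Proposition~\ref{insert}. For the finitely many $k$ with $n<k<k_0$, it follows from \eqref{limit}, from (c) at stage $n$, and from the continuity of $\delta$.

We impose one more requirement on $j$. Write $W^{(l)}=W_{V^{(l)}}$, and let $Y_n$ be the finite-dimensional space spanned by the first $l$ singular vectors of $W^{(l)}$, for all $l\le n$. By assertion 1) of Proposition~\ref{insert}, we can ensure that
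\begin{equation}\label{cauchy}
\|V^{(n+1)}-V^{(n)}\|_\infty\le2^{-n},\qquad \big\|(W^{(n+1)}-W^{(n)})_{|Y_n}\big\|\le2^{-n}.
\end{equation}
These inequalities are trivially true in Step 2.

\medskip
\noindent{\it Step 4: passage to the limit.} By \eqref{cauchy}, the symbols $\phi_{V^{(n)}}$ converge uniformly to a function $\phi\in A(\D)$ with $\phi(0)=0$. This function still satisfies \eqref{close}, so it peaks on $K$. We have $\|W^{(n)}\|\le s_0$, and $W^{(n)}f\to W_\phi f$ pointwise. By Fatou's lemma, $W_\phi$ is bounded, and $\phi$ is a symbol.

Let $i\notin N$, so that $a_i(W^{(n)})=s_i$ for $n>i$. The spaces $Y_n$ increase, so \eqref{cauchy} shows that $W_\phi-W^{(n)}$ has norm at most $2^{1-n}$ on $Y_n$. By \eqref{minmax}, $a_i(W_\phi)\ge s_i-2^{1-n}$ for all $n>i$. Hence $a_i(W_\phi)\ge s_i$.

Conversely, let $E\subseteq\B$ have dimension $i$. For $n>i$, it contains a unit vector $f_n$ with $\|W^{(n)}f_n\|\le s_i$. A subsequence converges to a unit vector $f\in E$, and Fatou's lemma gives $\|W_\phi f\|\le s_i$. By \eqref{minmax} again, $a_i(W_\phi)\le s_i$. This settles the case $s_n\to0$.

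Finally, if $s_\infty=\lim s_n>0$, we run the same induction with $\delta=0$ and $\tau_n=s_\infty$ for all $n$. By (b), Step 2 never occurs, so $N=\emptyset$. \qed

\noindent{\bf Proof of Theorem~\ref{main}.} The implication 2) $\Rightarrow$ 1) follows from Theorems~\ref{peak} and~\ref{ratio}.

Suppose that $(s_n)$ is strictly decreasing. If 1) holds, we can let $d_n$ tend to infinity so slowly that $s_{n+d_n}/s_n\to1$, and Theorem~\ref{exact} gives 3). If 3) holds and $n\in N$ is large, then $n\pm1\notin N$. So both $s_n$ and $a_n(C_\phi)$ lie between $a_{n+1}(C_\phi)$ and $a_{n-1}(C_\phi)$, and Theorem~\ref{ratio} gives 2).

If $(s_n)$ is only non-increasing, we obtain 1) $\Rightarrow$ 2) by applying the above to the sequence $(1+1/n)s_n$. \qed

We can also describe the rates attained up to multiplicative constants.

\begin{corollary}\label{constants}
Let $(s_n)$ be positive and non-increasing. There is a symbol $\phi$ with $\|\phi\|_\infty=1$ and $a_n(C_\phi)\approx s_n$ if and only if
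\[
\sup_{k\ge1}\ \limsup_{n\to\infty}\frac{s_n}{s_{n+k}}<\infty.
\]
In that case, $\phi$ can be chosen to peak on any non-empty compact subset of $\T$ of logarithmic capacity zero.
\end{corollary}

\noindent{\bf Proof.} The condition is necessary because, by Theorem~\ref{ratio}, $a_n(C_\phi)/a_{n+k}(C_\phi)\to1$ for each $k$. If it holds, there are integers $1=n_1<n_2<\cdots$ such that $n_{j+1}-n_j\to\infty$ and $s_{n_j}/s_{n_{j+1}}$ is bounded. Interpolating $\log s_n$ linearly between these integers, we get a non-increasing sequence $\tilde s_n\approx s_n$ with $\tilde s_{n+1}/\tilde s_n\to1$. Theorem~\ref{main} applies to it. \qed

\noindent{\bf Remarks.} 1) Let $\eps_n\to0$ be positive, and put $\eps_k'=\sup_{i\ge k}\eps_i$. The sequences
\[
\exp\Big(-\sum_{k\le n}\eps_k'\Big)\le\e^{-n\eps_n}\qquad\text{and}\qquad\frac1n\sum_{k\le n}\eps_k'\ge\eps_n
\]
decrease to $0$, and their consecutive ratios tend to $1$. So Theorem~\ref{main} contains \eqref{old}. It also contains the slow decay theorem of \cite{slow}, now with any peak set of capacity zero.

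2) The condition $s_n^{1/n}\to1$ imposed by \eqref{root} is not sufficient. The sequence $s_n=\exp(-\lfloor n^{1/4}\rfloor^2)$ lies between $\e^{-\sqrt n}$ and $\e^{-\sqrt n/4}$, bounds of the type found in \cite{LLQR} for the cusp map. Yet $s_n/s_{n+1}$ is unbounded. By Theorem~\ref{ratio}, no composition operator on $\Di_\ast$, $H^2$ or $\B$ satisfies $a_n(C_\phi)\approx s_n$.

3) When $s_n\to0$, we do not know whether one can always take $N=\emptyset$ in Theorem~\ref{exact}. At the indices $n\in N$, $n\ge2$, the theorem gives $s_{n+1}\le a_n(C_\phi)\le s_{n-1}$.

\end{document}
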